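\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Naturality of the EMSS]{Naturality of the Eilenberg-Moore spectral sequence in derived string topology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnote[0]{{\it 2020 Mathematics Subject Classification}: 55P50, 55P35, 55T20 \\
{\it Key words and phrases.} Relative loop homology, shriek map, extension functor, Eilenberg-Moore spectral sequence.}


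\begin{abstract}
Kuribayashi, Menichi and Naito proved that the relative loop homology algebra of a Poincar\'e duality space over a space is functorial in both variables, as is the multiplicative Eilenberg-Moore spectral sequence converging to it. We give a short proof over an arbitrary field. The loop homology is identified with an extension group on which both variables act by composition of cochain maps. Shriek maps enter only through the interchange law for the tensor product of two module maps.
\end{abstract}

\maketitle

\section{Introduction}
This paper is a complement to the work \cite{KMN, KMN2} of Kuribayashi, Menichi and Naito on derived string topology, the theory initiated by F\'elix and Thomas \cite{FT}. In \cite{KMN}, the Eilenberg-Moore spectral sequence (EMSS) for the relative loop homology is given a product. In \cite{KMN2}, it is shown to be functorial. Our aim is to derive the functoriality from a single form of Poincar\'e duality.

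We work over a field $\K$ and write $C^*$ for normalized singular cochains. As in \cite{KMN2}, spaces have the homotopy type of CW-complexes and homology of finite type. Each Poincar\'e duality space $N$, of dimension $d$ say, is simply-connected and comes with a fundamental class $\omega_N\in H^d(N)$.

A map $\alpha : N\to M$ to a simply-connected space determines the relative loop space $L_NM$ through the pullback square
$$
\xymatrix@C35pt@R18pt{
L_NM \ar[r] \ar[d] & M^I \ar[d]^{(ev_0, ev_1)} \\
N \ar[r]_(0.4){(\alpha, \alpha)} & M\times M .
}
$$
The shifted homology $\HH_*(L_NM)=H_{*+d}(L_NM)$ carries the loop product, whose definition is recalled in Section 2. When $\alpha$ is the identity of a closed oriented manifold, this is the product of Chas and Sullivan \cite{CS}. The spectral sequence in question is the following.

\begin{thm}[{\cite[Theorem 2.11]{KMN}}]\label{thm:ss}
The dual $\{\EE_r^{*,*}, d_r\}$ of the EMSS of the square above, with degrees shifted by $d$, is a spectral sequence of algebras converging to $\HH_{-*}(L_NM)$ as an algebra. Poincar\'e duality on $N$ identifies $\EE_2^{*,*}$ with the Hochschild cohomology $HH^{*,*}(H^*(M); H^*(N))$ equipped with the cup product.
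\end{thm}

For a based space $M$, write $\text{\bf Poincar\'e}_M$ for the category of based Poincar\'e duality spaces over $M$, all maps being based. Write $\text{\bf Top}_1^N$ for the category of simply-connected spaces under $N$. The category of unital associative graded algebras is denoted by $\text{\bf GradedAlg}$. A subscript $A$ indicates algebras over $A$, and a superscript $A$ indicates algebras under $A$. We prove the following result of Kuribayashi, Menichi and Naito.

\begin{thm}[{\cite[Theorem 1.2]{KMN2}}]\label{thm:main}
{\em (1)} There are functors
\begin{align*}
\HH_*(L_?M) &: \text{\bf Poincar\'e}_M^{op}\to \text{\bf GradedAlg}_{H_*(\Omega M)}, \\
\HH_*(L_N?) &: \text{\bf Top}_1^N\to \text{\bf GradedAlg}^{\HH_*(N)},
\end{align*}
where $H_*(\Omega M)$ has the Pontrjagin product and $\HH_*(N)$ the intersection product. The first sends $f$ to the shriek map $f_!$ of \eqref{eq:shriek}, and the second sends $g$ to $(L_Ng)_*$. If $M$ is itself a Poincar\'e duality space, the first functor lifts to $\text{\bf GradedAlg}_{H_*(\Omega M)}^{\HH_*(LM)}$.

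{\em (2)} Morphisms of $\text{\bf Poincar\'e}_M$ and of $\text{\bf Top}_1^N$ induce, functorially, multiplicative morphisms between the spectral sequences of Theorem \ref{thm:ss}. On the $E_\infty$-terms, these are the associated graded maps of the algebra maps in {\em (1)}.
\end{thm}

For smooth manifolds, part (1) goes back to Gruher and Salvatore \cite[Theorem 8]{GS}, from whom we take the language of fibrewise monoids. The proof in \cite{KMN2} moves shriek maps through each stage of a torsion functor description of the loop product, using the product formulae of \cite[Section 8]{KMN}. The unit is obtained there from rational models in characteristic zero, and from an auxiliary spectral sequence in positive characteristic.

None of these steps is needed below. We use an isomorphism
$$
\HH_{-*}(L_NM)\cong \Ext^*_{C^*(M\times M)}(C^*(M^I), C^*(N)),
$$
whose right-hand side is the cohomology of a filtered complex that is strictly functorial in $N$ and $M$. The point to be checked is that a shriek map becomes composition with $C^*(f)$. This holds because the shriek map is a map of {\it right} modules and an extension class is a map of {\it left} modules, so that the two commute on a tensor product. Applied to the diagonal, the same fact identifies the loop product.

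The idea has clear precedents. Cohen and Klein \cite[Section 4]{CK} describe umkehr maps of manifolds as restriction of sections of a fibred spectrum, and the loop product as multiplication of sections; see also Klein \cite{Klein} for Poincar\'e duality spaces. Our extension groups are a cochain version of their section spectra. The additive duality over $N$ itself is \cite[Lemma 1]{FT}; see also \cite{LS}. For $N=M$, the isomorphism displayed above and the product \eqref{eq:paths} appear in \cite[Theorem 2.14]{KMN}. What we add is a direct proof of the compatibility with all shriek maps, and the deduction of Theorem \ref{thm:main} from it.

Section 2 recalls the definitions. Section 3 describes shriek maps and the loop product by means of the extension functor, and Theorem \ref{thm:main} follows in Section 4. A reader who grants Theorem \ref{thm:ss} may stop there. In Section 5 we prove that theorem by the same method, so that no result of \cite{KMN} or \cite{KMN2} is assumed.

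\section{The EMSS and the loop product}
In this section we fix the signs, which are those of \cite{KMN2}, and recall the constructions occurring in Theorem \ref{thm:main}.

The Koszul rule is in force. Thus $(u\otimes v)(x\otimes y)=(-1)^{|v||x|}ux\otimes vy$, and the dual of a linear map is given by $u^\vee(a)=(-1)^{|u||a|}a\circ u$. We regard $a\in H_*(X)$ as the functional $y\mapsto (-1)^{|a||y|}\langle y, a\rangle$ on $H^*(X)$. The cross product $a\times b$ is then the functional $a\otimes b$. The class $[N]$ is determined by $\langle\omega_N, [N]\rangle=1$, and $\omega_{N\times N'}=\omega_N\times\omega_{N'}$. For spaces of dimensions $d$ and $d'$, we therefore have
\begin{equation}\label{eq:orient}
[N](\omega_N)=(-1)^d, \qquad [N\times N']=(-1)^{dd'}[N]\times[N'].
\end{equation}

All fibrations have simply-connected bases, and a map of fibrations $h : E\to E'$ includes a map $B\to B'$ of the bases. Given a map $N\to B$, we write $E_N$ for the pullback of $E$, and $h_N : E_N\to E'_N$ for the map induced by $h$. Let
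$$
\BB(E)=\bigoplus_{p\geq 0}C^*(B)\otimes \big(s(C^*(B)/\K)\big)^{\otimes p}\otimes C^*(E)
$$
be the bar resolution of the left $C^*(B)$-module $C^*(E)$. It is semifree and is contravariant in the fibration. The Eilenberg-Moore theorem (\cite{EM}, \cite[Section 7]{FHT}) gives a natural isomorphism
\begin{equation}\label{eq:EM}
H\big(C^*(N)\otimes_{C^*(B)}\BB(E)\big)\cong H^*(E_N),
\end{equation}
and the EMSS is the spectral sequence of the filtration by the bar length $p$.

Let $f : N_1\to N_2$ be a map between Poincar\'e duality spaces of dimensions $d_1$ and $d_2$, and put $k=d_2-d_1$. Choose a semifree resolution $R\to C^*(N_1)$ of right $C^*(N_2)$-modules. By \cite[Theorem 1]{FT}, there is a map of right modules $f^! : R\to C^*(N_2)$ of degree $k$, unique up to homotopy, which carries $\omega_{N_1}$ to $\omega_{N_2}$ in cohomology. For a fibration $E\to N_2$, the shriek map of $F : E_{N_1}\to E$ is
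$$
F^! : H^*(E_{N_1})\cong H\big(R\otimes_{C^*(N_2)}\BB(E)\big)\xrightarrow{H(f^!\otimes 1)}H(\BB(E))\cong H^*(E);
$$
this is the construction of \cite[Theorem 2]{FT}. With the sign of \cite[Proposition 4.2]{KMN2}, we set
\begin{equation}\label{eq:shriek}
f_!=(-1)^{d_1k}(F^!)^\vee : H_{*+d_2}(E)\to H_{*+d_1}(E_{N_1}).
\end{equation}

A {\it fibrewise monoid} is a fibration $E\to B$ with a fibrewise multiplication $\mu : E\times_BE\to E$ and a section $s$, such that the associative and unit laws hold up to fibrewise homotopy. Morphisms are maps of fibrations commuting with $\mu$ and $s$. If the base is a Poincar\'e duality space $N$, the {\it loop product} on $\HH_*(E)=H_{*+d}(E)$ is
\begin{equation}\label{eq:loop}
a\bullet b=(-1)^{d(|a|+d)}(q^!\circ\mu^*)^\vee(a\times b)=(-1)^{d|a|}\mu_*\Delta_!(a\times b).
\end{equation}
Here $q : E\times_NE\to E\times E$ is the inclusion lying over the diagonal $\Delta$ of $N$, and $|a|$ is the unshifted degree. Taking $E=L_NM$ gives the relative loop product. Taking $E=N$ gives the intersection product, and taking $N$ to be a point gives the Pontrjagin product.

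\section{An extension functor description of the loop homology}
In this section we replace $H_*(E_N)$ by an extension group. For a fibration $E\to B$ and a Poincar\'e duality space $N$ over $B$, put
\begin{align*}
\cC(N; E)&=\Hom_{C^*(B)}(\BB(E), C^*(N)), \\
\cH^*(N; E)&=H^*(\cC(N; E))=\Ext^*_{C^*(B)}(C^*(E), C^*(N)).
\end{align*}
Filter $\cC(N; E)$ by letting $F^p$ consist of the maps that vanish in bar lengths less than $p$. The resulting spectral sequence has $E_2=\Ext_{H^*(B)}(H^*(E), H^*(N))$. A class $\varphi\in\cH^*(N; E)$ induces a map $H(\varphi) : H^*(E)\to H^*(N)$.

A map $f : N_1\to N_2$ over $B$ and a map of fibrations $h : E\to E'$ give filtered chain maps
\begin{align*}
f^* &: \cC(N_2; E)\to\cC(N_1; E), & f^*\varphi&=C^*(f)\circ\varphi, \\
h_* &: \cC(N; E)\to\cC(N; E'), & h_*\varphi&=\varphi\circ\BB(h).
\end{align*}
Both operations are strictly functorial, and they commute with each other.

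We also need the usual external product. The shuffle map is a quasi-isomorphism of chain coalgebras \cite[Section 17]{EM}. For spaces of finite type it thus yields natural quasi-isomorphisms of algebras
\begin{equation}\label{eq:EZ}
C^*(Y)\otimes C^*(Y')\longrightarrow (C_*(Y)\otimes C_*(Y'))^\vee\longleftarrow C^*(Y\times Y').
\end{equation}
They identify $\cH^*(N\times N'; E\times E')$ with
$$
\Ext^*_{C^*(B)\otimes C^*(B')}\big(C^*(E)\otimes C^*(E'), C^*(N)\otimes C^*(N')\big).
$$
The tensor product of module maps therefore defines
$$
\times : \cH^*(N; E)\otimes\cH^*(N'; E')\to\cH^*(N\times N'; E\times E').
$$
This product is natural for $f^*$ and $h_*$ in each factor, and it satisfies $H(\varphi\times\psi)=H(\varphi)\otimes H(\psi)$.

\begin{prop}\label{prop:duality}
There is a filtered quasi-isomorphism
$$
\Lambda : \cC(N; E)\to\big(C^*(N)\otimes_{C^*(B)}\BB(E)\big)^\vee
$$
of degree $-d$ which is bijective on the $E_1$-terms. The isomorphism $D : \cH^n(N; E)\to H_{d-n}(E_N)$ induced by $\Lambda$ satisfies

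{\em (i)} $D(h_*\varphi)=(h_N)_*D\varphi$,

{\em (ii)} $D(f^*\varphi)=f_!D\varphi$,

{\em (iii)} $D(\varphi\times\psi)=(-1)^{d'|D\varphi|}D\varphi\times D\psi$, where $d'=\dim N'$.
\end{prop}

\begin{proof}
Represent $[N]$ by a chain map $z : C^*(N)\to\K$. For $\varphi\in\cC(N; E)$, define
$$
\widehat{\varphi} : C^*(N)\otimes_{C^*(B)}\BB(E)\to C^*(N), \qquad
\widehat{\varphi}(x\otimes e)=(-1)^{|\varphi||x|}x\varphi(e),
$$
and put $\Lambda\varphi=z\circ\widehat{\varphi}$. By adjunction, the target of $\Lambda$ is $\Hom_{C^*(B)}(\BB(E), C^*(N)^\vee)$. In these terms $\Lambda$ is composition with the cap product
$$
\theta : C^*(N)\to C^*(N)^\vee, \qquad \theta(y)(x)=(-1)^{|x||y|}z(xy).
$$
By Poincar\'e duality, $\theta$ is a quasi-isomorphism of left modules. As $\BB(E)$ is semifree, $\Lambda$ is a quasi-isomorphism. On the $E_1$-terms it is composition with the isomorphism $H(\theta)$.

Formula (i) is the naturality of \eqref{eq:EM}. It shows in particular that every class in $\cH^*(N; E)$ comes from $\cH^*(N; E_N)$, where $E_N$ is viewed as a fibration over $N$. Hence we may assume that $B=N_2$ in (ii), and that $B=N$ and $B'=N'$ in (iii). When the base is $N$, the definition reduces to
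$$
D\varphi=[N]\circ H(\varphi).
$$

For (ii), let $\varphi : \BB(E)\to C^*(N_2)$ be a cocycle. The square
$$
\xymatrix@C45pt@R20pt{
R\otimes_{C^*(N_2)}\BB(E) \ar[r]^-{f^!\otimes 1} \ar[d]_{1\otimes\varphi} & \BB(E) \ar[d]^{\varphi} \\
R \ar[r]_-{f^!} & C^*(N_2)
}
$$
commutes up to the sign $(-1)^{k|\varphi|}$, because both composites send $r\otimes e$ to $f^!(r)\varphi(e)$ up to their Koszul signs. The resolution $R\to C^*(N_1)$ carries the left-hand arrow to $\widehat{f^*\varphi}$. Moreover, $[N_2]\circ H(f^!)=(-1)^k[N_1]$, as one sees by evaluating on $\omega_{N_1}$. Passing to cohomology and applying $[N_2]$, we obtain
$$
D\varphi\circ F^!=(-1)^{k|\varphi|+k}D(f^*\varphi).
$$
On the other hand, $f_!D\varphi=(-1)^{k(d_1+d_2-|\varphi|)}D\varphi\circ F^!$ by \eqref{eq:shriek}. The two signs are equal, which proves (ii).

For (iii), we use \eqref{eq:orient} and the Koszul rule:
$$
D(\varphi\times\psi)=(-1)^{dd'}([N]\otimes[N'])\circ(H(\varphi)\otimes H(\psi))
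=(-1)^{d'(d+|\varphi|)}D\varphi\times D\psi. \qedhere
$$
\end{proof}

By (i), the map $h_*$ is bijective on $\cH^*$ whenever $h_N$ is a homeomorphism, and fibrewise homotopic maps have the same effect on $\cH^*$. By (iii), the external product is associative, and its unit is the class $1_{pt}\in\cH^0(pt; pt)=\K$.

\begin{prop}\label{prop:algebra}
For a fibrewise monoid $E\to B$, the space $\cH^*(N; E)$ is a unital associative algebra. Every $f^*$ is a map of unital algebras, and so is $h_*$ for every morphism $h$ of fibrewise monoids. The isomorphism $D : \cH^*(N; E)\to\HH_{-*}(E_N)$ carries the product to the loop product.
\end{prop}

\begin{proof}
Let $E$ and $E'$ be fibrations over $B$. The inclusion $\iota : E\times_BE'\to E\times E'$ covers the diagonal of $B$, and $\iota_N$ is a homeomorphism. So we may define
$$
\varphi\boxtimes\psi=\iota_*^{-1}\Delta^*(\varphi\times\psi)\in\cH^*(N; E\times_BE').
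$$
This pairing inherits naturality from the external product. It is associative: under the bijection induced by $E\times_BE'\times_BE''\to E\times E'\times E''$, both bracketings go to the restriction of $\varphi\times\psi\times\chi$ along the diagonal $N\to N^3$.

Regard $B$ as a fibration over itself, and let $1\in\cH^0(N; B)$ be the class of the map $C^*(B)\to C^*(N)$. For the constant maps $\tau : B\to pt$ and $\pi : N\to pt$, we have $\tau_*1=\pi^*1_{pt}$. Since $(\tau\times id)\circ\iota$ is the canonical identification $B\times_BE=E$, it follows that
$$
1\boxtimes\varphi=(\tau\times id)_*\Delta^*(1\times\varphi)=\Delta^*(\pi\times id)^*(1_{pt}\times\varphi)=\varphi .
$$
In the same way, $\varphi\boxtimes 1=\varphi$.

For a fibrewise monoid, put $\varphi\psi=\mu_*(\varphi\boxtimes\psi)$. The homotopy associativity and the homotopy unit laws of $E$ now show that this product is associative with unit $s_*1$. The product and the unit commute with $f^*$ and $h_*$ by construction. Finally, parts (iii), (ii) and (i) of Proposition \ref{prop:duality}, in this order, turn \eqref{eq:loop} into
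\begin{equation}\label{eq:compare}
D\varphi\bullet D\psi=(\mu_N)_*\Delta_!D(\varphi\times\psi)=(\mu_N)_*D\Delta^*(\varphi\times\psi)=D(\varphi\psi),
\end{equation}
as required.
\end{proof}

\section{Naturality of the EMSS}
The space $L_NM$ is the pullback to $N$ both of $LM\to M$ and of $M^I\to M\times M$. We use the first fibration for the algebra and the second for the spectral sequence.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The fibration $LM\to M$ is a fibrewise monoid, functorially in $M$. By Proposition \ref{prop:algebra}, $\cH^*(N; LM)$ is a unital associative algebra, contravariant in $N$ and covariant in $M$, and $D$ identifies it with $\HH_{-*}(L_NM)$. By Proposition \ref{prop:duality}, the maps $f^*$ and $(Lg)_*$ correspond to $f_!$ and $(L_Ng)_*$, respectively.

The point is an initial object of $\text{\bf Poincar\'e}_M$, so the first functor takes values in algebras over $\HH_*(L_{pt}M)=H_*(\Omega M)$. If $M$ is a Poincar\'e duality space, then $id_M$ is a terminal object, so the values also lie under $\HH_*(LM)$. The inclusion of constant loops $M\to LM$ is a morphism of fibrewise monoids, natural in $M$. It induces algebra maps $\HH_*(N)\to\HH_*(L_NM)$ which commute with every $(L_Ng)_*$.

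(2) The map $\Lambda$ identifies the spectral sequence of $\cC(N; M^I)$ with $\{\EE_r^{*,*}, d_r\}$, and it matches the filtrations of the targets. On
$$
E_2=\Ext_{H^*(M)\otimes H^*(M)}(H^*(M), H^*(N))=HH^{*,*}(H^*(M); H^*(N))
$$
it is the cap product with $[N]$ followed by adjunction. This is the identification in Theorem \ref{thm:ss}; compare the map $(-1)^d\zeta$ in \cite[Proposition 4.1 (ii)]{KMN2}.

The filtered chain maps $f^*$ and $(g^I)_*$ give morphisms of spectral sequences, functorially in $f$ and $g$. By Proposition \ref{prop:duality}, they induce $f_!$ and $(L_Ng)_*$ on the targets, and hence the associated graded maps on the $E_\infty$-terms. On the $E_2$-terms they are $HH(1, H^*(f))$ and $HH(H^*(g), 1)$. These preserve the cup product and its unit, since $H^*(f)$ and $H^*(g)$ are algebra maps. The product on each later term is induced by the product on the preceding one. The morphisms are therefore multiplicative on all terms.
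\end{proof}

\begin{rem}
The first functor in (1) does not require $M$ to be simply-connected, provided that the relative loop spaces have homology of finite type. Indeed, for maps $N_1\to N_2\to N_3$ over $M$, one can apply the same argument to the fibrewise monoid $L_{N_3}M\to N_3$ in place of $LM\to M$.
\end{rem}

\section{Multiplicativity of the EMSS}
In this section we verify Theorem \ref{thm:ss}, with the identification of the $E_2$-term used above. Only Sections 2 and 3 are needed.

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Write $P$ for the fibration $M^I\to M^2$ and $Q$ for $M^I\times_MM^I\to M^3$. Let $w : Q\to P\times P$ be the inclusion, covering $(x, y, z)\mapsto(x, y, y, z)$. Let $c : Q\to P$ be the composition of paths, covering $(x, y, z)\mapsto(x, z)$. Then $w_N$ is the identity of $L_NM\times_NL_NM$, and $c_N$ is the composition of loops. The computation \eqref{eq:compare} thus shows that $D$ carries the product
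\begin{equation}\label{eq:paths}
\varphi\otimes\psi\longmapsto c_*w_*^{-1}\Delta^*(\varphi\times\psi)
\end{equation}
on $\cH^*(N; P)$ to the loop product.

The maps $c_*$, $w_*$ and $\Delta^*$ come from filtered chain maps. The external product comes from the Alexander-Whitney map of bar resolutions, which preserves total bar length, followed by the identifications obtained from \eqref{eq:EZ}. The latter are zigzags of filtered maps that are bijective on $E_1$. All the filtrations involved are complete. Since the bases are simply-connected, each $E_1^{p,*}$ vanishes in total degrees above $2d-p$. Hence all the spectral sequences converge, with finite filtrations in each degree, and a filtered map that is bijective on $E_2$ induces an isomorphism of filtered cohomology groups. It therefore suffices to show that $w_*$ is bijective on $E_2$, and that \eqref{eq:paths} gives the cup product there.

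Put $A=H^*(M)$, so that $H^*(P)=H^*(Q)=A$. Let $W$ be the bar resolution of $A$ as a bimodule. Then $W\otimes W$ is a free resolution of $H^*(P\times P)$ over $A^{\otimes 4}$. Its extension of scalars along the multiplication of the two middle factors, $A^{\otimes 4}\to A^{\otimes 3}$, is $W\otimes_AW$. This is a free resolution of $H^*(Q)$ over $A^{\otimes 3}$. On $E_2$, the map $w_*$ is consequently induced by the adjunction isomorphism
$$
\Hom_{A^{\otimes 3}}(W\otimes_AW, H^*(N))\cong\Hom_{A^{\otimes 4}}(W\otimes W, H^*(N)).
$$
The map $c_*$ is induced by any bimodule map $W\to W\otimes_AW$ lifting the identity of $A$, and we choose the standard diagonal. Thus \eqref{eq:paths} sends two Hochschild cocycles $\varphi$ and $\psi$ to the class of
$$
W\longrightarrow W\otimes_AW\xrightarrow{\varphi\otimes\psi}H^*(N)\otimes_AH^*(N)\longrightarrow H^*(N),
$$
which is their cup product.
\end{proof}

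\end{document}
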